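\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\dv}{{\mathrm{div}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Open Problem}
\newtheorem{example}{Example}

\begin{document}

\title{Subfield Subcodes of Algebraic Geometry Codes\\ and the Gilbert--Varshamov Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Subfield subcodes of algebraic geometry codes include the BCH, Goppa and alternant codes. At high rates, the binary codes of Katsman and Tsfasman in this class match the leading term of the Gilbert--Varshamov bound. We ask whether another choice of curve, field, points or divisor can reach that bound with its designed distance, and prove that none can at high rates. The least relative redundancy of a $q$-ary code in this class with relative designed distance $\delta$ is shown to be
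$2(1-1/q)\,\delta\,(\log_q(1/\delta)+\log_q\log_q(1/\delta))+O(\delta)$.
Thus the construction of Katsman and Tsfasman is optimal up to $O(\delta)$. A bound for finite lengths is also proved.
\end{abstract}

\section{Introduction}\label{sec-intro}

In what follows, $q$ is a fixed prime power, $\F$ is an algebraic closure of $\gf(q)$, and the constants implied by $O(\cdot)$ depend on $q$ only. An $[n,k]$ code has \emph{rate} $k/n$ and \emph{redundancy} $n-k$.

Let $X$ be a smooth projective irreducible curve of genus $g$ over $\F$, and let $P_1,\ldots,P_n$ be distinct points of $X$. Let $G$ be a divisor whose support contains no $P_i$, with Riemann--Roch space $L(G)$, and let $v=(v_1,\ldots,v_n)\in(\F^*)^n$. We call
\begin{equation}\label{eqn-code}
\C=\Big\{c\in\gf(q)^n:\ \sum_{i=1}^n c_iv_if(P_i)=0 \mbox{ for all } f\in L(G)\Big\}
\end{equation}
an \emph{AG subfield subcode}. Its \emph{designed distance} is
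$$
d=\deg G-2g+2,
$$
and Goppa's bound says that every nonzero codeword has weight at least $d$. The $\gf(q)$-subfield subcode of any algebraic geometry code over any field $\gf(q^m)$ has this form, with its usual designed distance \cite[Section 2.2]{StBook}. The case $g=0$ gives the alternant codes.

Let $\alpha_q(\delta)$ be the supremum of $\limsup k/n$ over all sequences of AG subfield subcodes with $n\to\infty$ and $\liminf d/n\geq\delta$. The \emph{Gilbert--Varshamov (GV) bound} guarantees linear codes of relative distance $\delta$ and rate tending to $1-H_q(\delta)$, where the $q$-ary entropy function satisfies
$$
H_q(\delta)=\delta\log_q(1/\delta)+O(\delta).
$$

Codes on curves were introduced by Goppa \cite{Goppa}. Tsfasman, Vl\u{a}du\c{t} and Zink proved that they exceed the GV bound on an interval of rates when $q\geq49$ is a square \cite{TVZ}. Subfield subcodes are a natural way to bring this construction to small fields. Delsarte described their duals as trace codes \cite{Delsarte}. Wirtz \cite{Wirtz}, Katsman and Tsfasman \cite{KT}, and Stichtenoth \cite{St90} gave upper bounds on their redundancy. The bound of \cite{KT} yields
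\begin{equation}\label{eqn-KT}
1-\alpha_q(\delta)\leq 2\Big(1-\frac1q\Big)\delta\Big(\log_q\frac1\delta+\log_q\log_q\frac1\delta\Big)+O(\delta),
\end{equation}
whose leading term for $q=2$ is that of $H_2(\delta)$. Van der Vlugt found the exact dimension under conditions that allow exponential sums to be estimated \cite{vdV}. El Khalfaoui and Nagy studied the dimension for Hermitian codes \cite{EN}. Cohen, Doron, Goldgraber and Manket investigated trace codes of curves as candidates for beating the GV bound at low rates \cite{CDGM}.

The dimension of a subfield subcode can be larger than the general estimates predict. It is therefore natural to ask whether special curves, points or multipliers could improve \eqref{eqn-KT}, and in particular whether binary codes of high rate could reach the GV bound in this way. We know of no earlier result that rules this out.

Our purpose is to answer both questions. We prove that \eqref{eqn-KT} is an equality. Hence $\alpha_q(\delta)<1-H_q(\delta)$ for every $q$ and all sufficiently small $\delta$. No assumption is made on the curve, its field of definition, the points, the divisor or the multipliers. The results concern the designed distance only: the true minimum distance of classical Goppa codes is known to meet the GV bound \cite[Chapter 12]{MS77}.

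\section{Frobenius conjugates of the parity checks and auxiliaries}\label{sec-aux}

Let $K$ be the function field of $X$, and let $\cO$ be the ring of functions that are regular at $P_1,\ldots,P_n$. For $f\in\cO$, put $\ev(f)=(f(P_1),\ldots,f(P_n))$. Fix a point $Q$ of $X$ different from the $P_i$. We write $\ell(D)=\dim L(D)$, and dimensions are taken over $\F$, except for that of $\C$.

The facts below follow from the theorems of Riemann--Roch and Clifford \cite[Chapter 1]{StBook}.

\begin{lemma}\label{lem-RR}
Let $D$ be a divisor with $\deg D\geq0$. Then
$$
\ell(D)\leq\max\{\deg D-g+1,\ \tfrac12\deg D+1\}\leq\deg D+1 .
$$
If $\deg D\geq 2g$, then $\ell(D)=\deg D-g+1$ and $D$ has no base points. A nonzero function in $L(D)$ has at most $\deg D$ zeros outside the support of $D$.
\end{lemma}

From now on we assume that $d\geq2$, and we put
$$
b=\deg G=d+2g-2\geq2g,\qquad r=\ell(G)=d+g-1 .
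$$
Since $G$ has no base points and $\F$ is infinite, some $f_0\in L(G)$ vanishes at no $P_i$. Replacing $G$ by $G+\dv(f_0)$ and $v_i$ by $v_if_0(P_i)$ does not change $\C$. So we may assume that $G$ is effective.

For $x\in\F^n$ and any integer $j$, let $x^{[j]}=(x_1^{q^j},\ldots,x_n^{q^j})$. This map is a semilinear bijection, so it sends subspaces to subspaces of the same dimension. Let $*$ denote the coordinatewise product. For subspaces $A,B$ of $\F^n$, let $A*B$ be the span of all the products. For subspaces $A,B$ of $K$, define $A\cdot B$ in the same way. If $N$ is a power of $q$, then $A^N=\{f^N:f\in A\}$ is a subspace of $K$.

For $j\geq0$, define
$$
U_j=(v*\ev(L(G)))^{[j]},\qquad S_j=U_0+\cdots+U_j,\qquad e_j=\dim S_j-\dim S_{j-1},
$$
where $S_{-1}=\{0\}$. Also define
$$
V_j=\{f\in L(G):(v*\ev(f))^{[j]}\in S_{j-1}\},\qquad \rho_j=\dim V_j .
$$

\begin{lemma}\label{lem-basic}
Let $k$ be the dimension of $\C$. Then $n-k\geq e_0+\cdots+e_t$ for every $t\geq0$, and $e_0\geq\frac12\min\{b,n\}$. If $b<n$, then $e_0=r$ and $e_j=r-\rho_j$ for all $j$.
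\end{lemma}

\begin{proof}
Every $c\in\C$ is orthogonal to $U_0$ and satisfies $c^{[j]}=c$. Hence the $\F$-span of $\C$, which has dimension $k$, is orthogonal to $S_t$. This proves the first claim.

If $b<n$, then $\ev$ is injective on $L(G)$. This gives $e_j=r-\rho_j$ and $e_0=r\geq b/2$. If $b\geq n$, the kernel of $\ev$ on $L(G)$ is $L(G-P_1-\cdots-P_n)$. Lemma \ref{lem-RR} then gives $e_0\geq\min\{n,(b+n)/2-g\}\geq n/2$.
\end{proof}

By Lemma \ref{lem-RR}, for each $l\geq0$ there is a function $z_l$ with pole divisor $(2g+l)Q$. The next lemma is the independence argument in Bombieri's version of Stepanov's method \cite{Bombieri}.

\begin{lemma}\label{lem-indep}
Let $N=q^i$ with $i\geq0$, and let $V$ be a finite-dimensional subspace of $K$. Then $z_0V^N+\cdots+z_{N-1}V^N$ has dimension $N\dim V$.
\end{lemma}

\begin{proof}
Choose a basis of $V$ whose elements have distinct valuations at $Q$. The valuations of $z_0,\ldots,z_{N-1}$ are distinct modulo $N$. So the products $z_lf^N$, with $l<N$ and $f$ in the basis, have distinct valuations.
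\end{proof}

Let $h\geq\max\{g,1\}$ be an integer, to be specified later. Put
$$
M=(3h-1)Q,\qquad Y_\mu=\ev(L(M))^{[\mu]}\quad\mbox{for every integer }\mu .
$$
Note that $z_0,\ldots,z_{h-1}\in L(M)$.

\begin{lemma}\label{lem-prod}
For every integer $\mu$ and every $j\geq0$,
$$
\dim(Y_\mu*U_j)\leq
\begin{cases}
3h+q^{j-\mu}b & \mbox{if } j\geq\mu,\\
b+3hq^{\mu-j} & \mbox{if } j<\mu.
\end{cases}
$$
\end{lemma}

\begin{proof}
In the first case, $Y_\mu*U_j$ lies in $(v^{[j-\mu]}*\ev(L(M+q^{j-\mu}G)))^{[\mu]}$. In the second case, it lies in $(v*\ev(L(q^{\mu-j}M+G)))^{[j]}$. Now apply Lemma \ref{lem-RR}.
\end{proof}

\section{A construction of subfield subcodes with small redundancy}\label{sec-constr}

The following bound is known \cite{KT,St90,Wirtz}. We include its proof, since it shows where the factor $1-1/q$ comes from.

\begin{theorem}\label{thm-constr}
Suppose that $X$ and the points $P_1,\ldots,P_n,Q$ are defined over $\gf(q^m)$. Let $G=bQ$ and $v=(1,\ldots,1)$. Then
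$$
n-k\leq m\big((1-1/q)b+q\big).
$$
\end{theorem}

\begin{proof}
Let $b'$ be the multiple of $q$ with $b\leq b'<b+q$. Replacing $b$ by $b'$ can only shrink the code. The space $L(b'Q)$ has a basis of functions $f_e$ defined over $\gf(q^m)$, one for each pole order $e$ that occurs. We may take $f_{qe}=f_e^q$ whenever $e>0$ occurs and $qe\leq b'$. For $c\in\gf(q)^n$, the check given by $f_e^q$ follows from the one given by $f_e$. So at most
$$
\ell(b'Q)-\ell((b'/q)Q)+1\leq(1-1/q)b'+1
$$
checks are needed. Each of them amounts to $m$ equations over $\gf(q)$.
\end{proof}

We will show that, for any AG subfield subcode, about $2\log_q(n/h)$ conjugates contribute about $(1-1/q)d$ each to the redundancy, where $h$ is a suitable upper bound on the genus. The next two sections deal with the small and the large indices.

\section{The contribution of the first conjugates}\label{sec-short}

The bound in this section involves $r=d+g-1$ rather than $d$. The extra term $g$ is what makes curves of large genus costly.

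\begin{lemma}\label{lem-short}
If $t\geq1$ and $2bq^{2t}<n$, then $e_t\geq(1-1/q)r-1$.
\end{lemma}

\begin{proof}
Since $U_1+\cdots+U_t=S_{t-1}^{[1]}$, we have $e_t=r-\dim W$, where
$$
W=\{f\in L(G):v*\ev(f)\in U_1+\cdots+U_t\}.
$$
We may assume that $W\neq\{0\}$. Let $f$ and $\tilde f$ be nonzero elements of $W$. We claim that $\tilde f/f\in K^q$.

By the definition of $W$, there are $f_1,\ldots,f_t\in L(G)$ such that the polynomial
$$
\Phi(x)=f-\sum_{j=1}^tf_j^{q^j}x^{q^j-1}\in\cO[x]
$$
vanishes at $(P_i,v_i)$ for every $i$. Define $\tilde\Phi(x)$ from $\tilde f$ in the same way. Both polynomials have positive degree, because $f$ and $\tilde f$ have at most $b<n$ zeros among the $P_i$. Their degrees are less than $q^t$, and their coefficients lie in $L(q^tG)$, as $G$ is effective. Their resultant therefore lies in $L(2q^{2t}G)$. It is also an $\cO[x]$-linear combination of $\Phi$ and $\tilde\Phi$, so it vanishes at every $P_i$. Since $2bq^{2t}<n$, the resultant is zero.

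Let $w$ be a common root of $\Phi$ and $\tilde\Phi$ in an algebraic closure of $K$, and put $K'=K(w)$. We have $w\neq0$, as $f\neq0$. The derivative of $x\Phi(x)$ is $f$, so $K'/K$ is separable. Moreover,
$$
wf=\sum_{j=1}^t(wf_j)^{q^j}\in(K')^q,
$$
and likewise $w\tilde f\in(K')^q$. The $q$-th root of $\tilde f/f$ thus lies in $K'$. It is both separable and purely inseparable over $K$, and so lies in $K$. This proves the claim.

Fix $f$, and let $D$ be obtained from $(G+\dv(f))/q$ by rounding each coefficient down. Then $0\leq\deg D\leq b/q$, and the claim gives $W\subseteq f\,L(D)^q$. By Lemma \ref{lem-RR} and the inequality $r\geq b/2$,
$$
\dim W\leq\max\Big\{\frac bq-g+1,\ \frac b{2q}+1\Big\}\leq\frac rq+1 .
$$
The lemma follows.
\end{proof}

\section{The contribution of the remaining conjugates}\label{sec-long}

\subsection{An expansion lemma}

Lemma \ref{lem-indep} bounds the dimension of a space of functions. It bounds the dimension of their evaluations only while the degrees stay below $n$. The following lemma remains useful beyond that range. Its proof uses the minimal ratio argument of Petridis \cite{Petridis}, which was adapted to vector spaces by Lecouvey \cite{Lecouvey}.

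\begin{lemma}\label{lem-expand}
Let $N=q^s\leq h$ with $s\geq0$, and let $w\geq2g$ be an integer. Let $H$ be an effective divisor of degree $\Delta$ whose support contains no $P_i$. Assume that $3h+Nw+\Delta\leq n$. Then every subspace $V$ of $L(H)$ satisfies
$$
\dim\ev(L(M)\cdot V^N)\geq\frac{N(w-g+1)}{\Delta+w+1}\dim V .
$$
\end{lemma}

\begin{proof}
For a subspace $A$ of $\cO$, put $\Theta(A)=\ev(L(M)\cdot A^N)$ and $\theta(A)=\dim\Theta(A)$. We may assume that $V\neq\{0\}$. Let $\kappa$ be the least value of $\theta(A)/\dim A$ over the nonzero subspaces $A$ of $V$, and fix an $A$ that attains it. It suffices to bound $\kappa$ from below.

Let $y_1,\ldots,y_p$ be a basis of $W=L(wQ)$, where $p=w-g+1$. Put $A_0=\{0\}$ and
$$
A_l=y_1A+\cdots+y_lA,\qquad A'_l=\{f\in A:y_lf\in A_{l-1}\}.
$$
Then $\dim A_l-\dim A_{l-1}=\dim A-\dim A'_l$. We also have
$$
\Theta(A_l)=\Theta(A_{l-1})+\ev(y_l^N)*\Theta(A),\qquad \ev(y_l^N)*\Theta(A'_l)\subseteq\Theta(A_{l-1}).
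$$
Together with the minimality of $\kappa$, these give
$$
\theta(A_l)-\theta(A_{l-1})\leq\theta(A)-\theta(A'_l)\leq\kappa(\dim A_l-\dim A_{l-1}).
$$
Sum over $l$. Since $W\cdot A\subseteq L(H+wQ)$, we obtain
\begin{equation}\label{eqn-kappa}
\theta(W\cdot A)\leq\kappa\dim(W\cdot A)\leq\kappa(\Delta+w+1).
\end{equation}

Now take a nonzero $f\in A$. It is nonzero at $n-\Delta$ or more of the points $P_i$. The space $L(M)\cdot W^N$ lies in $L(M+NwQ)$, and $\deg(M+NwQ)<n-\Delta$. So evaluation at those points is injective on this space. Its dimension is at least $Np$ by Lemma \ref{lem-indep}. Hence $\theta(W\cdot A)\geq\theta(fW)\geq Np$, and \eqref{eqn-kappa} completes the proof.
\end{proof}

\subsection{A recursive inequality for the dimensions $\rho_j$}

Put $\lambda=\log_q(n/d)$. In this subsection we assume that
\begin{equation}\label{eqn-standing}
d\geq\sqrt n,\qquad g\leq4\lambda d,\qquad \lambda\geq\lambda_0,
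\end{equation}
where $\lambda_0$ is a sufficiently large constant depending only on $q$. We choose
\begin{equation}\label{eqn-h}
h=\big\lceil\max\{g,\ \sqrt n/2,\ d/\lambda\}\big\rceil .
\end{equation}
Then
$$
g\leq h\leq b\leq2\lambda h,\qquad b\leq9\lambda d,\qquad h\geq q^\lambda/2 .
$$
Define
$$
\nu=\lfloor\log_q(n/h)\rfloor,\quad \sigma=\lfloor\log_q(b/h)\rfloor,\quad u_0=\lceil\log_q\lambda\rceil,\quad a=3u_0 .
$$
Let $t_1$ be the largest integer with $2bq^{2t_1}<n$, and let $t_2=2\nu-3$.

Since $n=q^\lambda d$, we have $\nu=\lambda+O(\log\lambda)$ and $t_1=\lambda/2+O(\log\lambda)$, while $\sigma$, $u_0$ and $a$ are $O(\log\lambda)$. For large $\lambda_0$, it follows that
\begin{equation}\label{eqn-size1}
q^a\leq h,\qquad 14\lambda q^{4u_0}b\leq n,\qquad 3(2a+\sigma)\leq\lambda^2,
\end{equation}
and
\begin{equation}\label{eqn-size2}
2a+\sigma\leq\lambda/3\leq t_1\leq t_2,\qquad 2u_0\leq\nu,\qquad 2\nu\leq3\lambda .
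\end{equation}

\begin{lemma}\label{lem-rec}
Let $u$ and $t$ be integers with $1\leq u\leq u_0$ and $t_1<t\leq2\nu-3u$. Then
$$
\sum_{i=0}^aq^{-i}\rho_{t-i}\leq\frac b{q-1}+74q^{2-u}b .
$$
\end{lemma}

\begin{proof}
Put
$$
\tau=t-a,\qquad J=2a+\sigma-u,\qquad s=\nu-2u,\qquad \mu=\tau-s .
$$
By \eqref{eqn-size2}, we have $a<J<t$ and $s\geq0$. Let $Z\subseteq L(M)$ be the span of $z_0,\ldots,z_{q^a-1}$, and define
$$
Y=\ev(Z)^{[\tau]}\subseteq Y_\tau,\qquad B=Y*S_{t-J-1},\qquad H=M+q^aG .
$$
The degree $\Delta$ of $H$ satisfies $\Delta+1\leq4q^ab\leq n$. The proof has three steps.

\subsubsection*{Step 1: The conjugates close to $U_t$}

For $\tau\leq j\leq t$, let
\begin{equation}\label{eqn-Ej}
E_j=Y*(v*\ev(V_j))^{[j]}=\Big(v^{[j-\tau]}*\ev\big(Z\cdot V_j^{q^{j-\tau}}\big)\Big)^{[\tau]} .
\end{equation}
The space $Z\cdot V_j^{q^{j-\tau}}$ lies in $L(H)$, on which $\ev$ is injective. So Lemma \ref{lem-indep} gives $\dim E_j\geq q^{j-\tau}\rho_j$. By the definition of $V_j$, the space $E_j$ lies in both $Y*U_j$ and $Y*S_{j-1}$.

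Lemma \ref{lem-prod} now shows that
$$
\dim(Y*S_{t-i})-\dim(Y*S_{t-i-1})\leq
\begin{cases}
3h+q^{a-i}(b-\rho_{t-i}) & \mbox{if } 1\leq i\leq a,\\
b+3hq^{i-a} & \mbox{if } a<i\leq J.
\end{cases}
$$
Summing over $i$ gives
$$
\dim(Y*S_{t-1})-\dim B\leq q^a\sum_{i=1}^aq^{-i}(b-\rho_{t-i})+3Jb+6hq^{J-a}.
$$
Here $3J\leq\lambda^2\leq q^{a-u}$ and $hq^{J-a}=hq^{\sigma}q^{a-u}\leq bq^{a-u}$. Both $E_t$ and $B$ lie in $Y*S_{t-1}$, and $\dim E_t\geq q^a\rho_t$. Hence
\begin{equation}\label{eqn-step1}
\rho_t\leq\sum_{i=1}^aq^{-i}(b-\rho_{t-i})+7q^{-u}b+q^{-a}\dim(E_t\cap B).
\end{equation}

\subsubsection*{Step 2: An upper bound on $\dim(Y_\mu*B)$}

Since $\dim Y\leq q^a$,
$$
\dim(Y_\mu*B)\leq q^a\sum_{j=0}^{t-J-1}\dim(Y_\mu*U_j).
$$
For the indices $j$ in this sum,
$$
j-\mu<a+s-J=\nu-\sigma-a-u,\qquad \mu-j\leq t-a-s\leq\nu-a-u .
$$
By Lemma \ref{lem-prod}, the sum is at most
$$
3tb+2bq^{\nu-\sigma-a-u}+6hq^{\nu-a-u}.
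$$
We have $hq^\nu\leq n$ and $bq^{\nu-\sigma}\leq qn$. Also, $3tb\leq9\lambda b\leq nq^{-a-u}$ by \eqref{eqn-size1} and \eqref{eqn-size2}. Therefore
\begin{equation}\label{eqn-step2}
\dim(Y_\mu*B)\leq(2q+7)q^{-u}n\leq6q^{1-u}n .
\end{equation}

\subsubsection*{Step 3: An upper bound on $\dim(E_t\cap B)$}

By \eqref{eqn-Ej}, there is a subspace $V$ of $L(H)$ with
$$
E_t\cap B=(v^{[a]}*\ev(V))^{[\tau]},\qquad \dim V=\dim(E_t\cap B).
$$
Put $N=q^s$. Then
$$
Y_\mu*(E_t\cap B)=\big(v^{[a+s]}*\ev(L(M)\cdot V^N)\big)^{[\mu]} .
$$

We apply Lemma \ref{lem-expand} with $w=\lfloor n/(2N)\rfloor$. Its hypotheses hold for the following reasons.
\begin{itemize}
\item $N\leq n/(q^2h)\leq n/(4h)\leq h$, because $h\geq\sqrt n/2$.
\item $w\geq2h\geq2g$, because $N\leq n/(4h)$.
\item $3h+Nw+\Delta\leq n/2+7q^ab\leq n$, by \eqref{eqn-size1}.
\end{itemize}
Furthermore, $N(w-g+1)\geq N(w/2+1)\geq n/4$. Since $w\leq hq^{2u+1}/2\leq q^{a+1}b/2$, we also have $\Delta+w+1\leq3q^{a+1}b$. The lemma gives
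$$
\dim(Y_\mu*B)\geq\dim(Y_\mu*(E_t\cap B))\geq\frac n{12q^{a+1}b}\dim(E_t\cap B).
$$
Comparing this with \eqref{eqn-step2}, we get
$$
q^{-a}\dim(E_t\cap B)\leq72q^{2-u}b .
$$
Substitute this into \eqref{eqn-step1}, and use $7\leq2q^2$ and $\sum_{i\geq1}q^{-i}=1/(q-1)$. This completes the proof.
\end{proof}

\begin{lemma}\label{lem-long}
Under the assumptions \eqref{eqn-standing},
$$
\sum_{t=t_1+1}^{t_2}e_t\geq(t_2-t_1)\big((1-1/q)d-1\big)-O(b).
$$
\end{lemma}

\begin{proof}
For $t_1<t\leq t_2$, apply Lemma \ref{lem-rec} with $u=u(t)=\min\{u_0,\lfloor(2\nu-t)/3\rfloor\}$. We have
$$
\sum_tq^{-u(t)}\leq t_2q^{-u_0}+3\sum_{u\geq1}q^{-u}\leq6 .
$$
So the right-hand sides add up to at most $(t_2-t_1)b/(q-1)+O(b)$.

The left-hand sides add up to at least
$$
\frac q{q-1}\sum_{j=t_1+1}^{t_2}\rho_j\big(1-q^{-1-\min\{a,\,t_2-j\}}\big)\geq\frac q{q-1}\sum_{j=t_1+1}^{t_2}\rho_j-O(b),
$$
because $\rho_j\leq b+1$ and $t_2q^{-a}\leq1$. Hence
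$$
\sum_{j=t_1+1}^{t_2}\rho_j\leq(t_2-t_1)\frac bq+O(b).
$$
Finally, $e_j=r-\rho_j$ by Lemma \ref{lem-basic}, and
$$
r-\frac bq=\Big(1-\frac1q\Big)(d-2)+\Big(1-\frac2q\Big)g+1\geq\Big(1-\frac1q\Big)d-1 .
$$
The lemma follows.
\end{proof}

\section{The redundancy of AG subfield subcodes}\label{sec-main}

We can now prove the main bound. A code may have several presentations of the form \eqref{eqn-code}, with different designed distances. The bound holds for each of them.

\begin{theorem}\label{thm-main}
There is a constant $c_q$ with the following property. Let $\C$ be an $[n,k]$ AG subfield subcode over $\gf(q)$ with designed distance $d$, where $\sqrt n\leq d\leq n/q$. Put $\lambda=\log_q(n/d)$. Then
$$
n-k\geq\Big(1-\frac1q\Big)d\,\Big(\min\{\log_qn,\ 2\lambda+2\log_q\lambda\}-c_q\Big).
$$
\end{theorem}

\begin{proof}
If $\lambda<\lambda_0$, the right-hand side is negative once $c_q\geq4\lambda_0$. So we assume that $\lambda\geq\lambda_0$ and distinguish two cases.

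\subsubsection*{Case I: $g>4\lambda d$}

By Lemma \ref{lem-basic}, we have $n-k\geq\min\{g,n/2\}\geq4\lambda d$. This is stronger than the claimed bound.

\subsubsection*{Case II: $g\leq4\lambda d$}

Now \eqref{eqn-standing} holds. By Lemmas \ref{lem-basic} and \ref{lem-short}, we have $e_t\geq(1-1/q)(d+g)-2$ for $0\leq t\leq t_1$. Adding Lemma \ref{lem-long} gives
$$
n-k\geq\Big(1-\frac1q\Big)\big((t_2+1)d+(t_1+1)g\big)-2(t_2+1)-O(b).
$$
Here $t_2+1\geq2\log_q(n/h)-4$, $t_2=O(d)$ and $b\leq d+2g$. Since $t_1\geq\lambda/3$, the term $(t_1+1)g$ absorbs the error $O(g)$ when $\lambda_0$ is large. Thus
\begin{equation}\label{eqn-genus}
n-k\geq\Big(1-\frac1q\Big)d\,\Big(2\log_q\frac nh+\frac{\lambda g}{4d}-O(1)\Big).
\end{equation}

Note that $h$ is at most twice the maximum in \eqref{eqn-h}. If this maximum is $\sqrt n/2$, then $2\log_q(n/h)\geq\log_qn$. If it is $d/\lambda$, then $2\log_q(n/h)\geq2\lambda+2\log_q\lambda-2$. If it is $g$, write $g=yd/\lambda$ with $y\geq1$. Then
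$$
2\log_q\frac nh+\frac{\lambda g}{4d}\geq2\lambda+2\log_q\lambda-2+\Big(\frac y4-2\log_qy\Big),
$$
and the last bracket is bounded below by an absolute constant. In each situation, the claim follows from \eqref{eqn-genus}.
\end{proof}

\begin{example}
Let $\sqrt n\leq d\leq\sqrt n\log_qn$. Theorem \ref{thm-main} gives $n-k\geq(1-1/q)d\log_qn-O(d)$. Theorem \ref{thm-constr}, applied to the projective line with $m=\lceil\log_qn\rceil$, gives a shortened extended BCH code with $n-k\leq(1-1/q)d\log_qn+O(d)$. So in this range no curve improves on BCH codes by more than $O(d)$ information symbols.
\end{example}

For designed distances linear in the length, we obtain the following.

\begin{theorem}\label{thm-asymp}
For $0<\delta\leq1/q$,
$$
1-\alpha_q(\delta)=2\Big(1-\frac1q\Big)\delta\Big(\log_q\frac1\delta+\log_q\log_q\frac1\delta\Big)+O(\delta).
$$
\end{theorem}

\begin{proof}
Take a sequence of AG subfield subcodes with $n\to\infty$ and $\liminf d/n\geq\delta$, and let $0<\delta'<\delta$. For large $n$, subtract a multiple of $Q$ from $G$ so that the designed distance becomes $\lfloor\delta'n\rfloor$. This can only enlarge the code. Apply Theorem \ref{thm-main}, let $n\to\infty$, and then let $\delta'\to\delta$. This proves the lower bound on $1-\alpha_q(\delta)$.

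The upper bound is \eqref{eqn-KT}, whose proof we recall. Put $\lambda=\log_q(1/\delta)$. Let $m$ be the least even integer with $q^{m/2}-1\geq\lambda/\delta$, so that $m\leq2\lambda+2\log_q\lambda+O(1)$. There is a sequence of curves over $\gf(q^m)$ with $n+1$ rational points such that $n\to\infty$ and $n/g\to q^{m/2}-1$ \cite{GS,Ihara,TVZ}. Choose $b$ so that $d=\lceil\delta n\rceil$. Then $\limsup b/n\leq\delta(1+2/\lambda)$, and Theorem \ref{thm-constr} gives
$$
1-\alpha_q(\delta)\leq\Big(1-\frac1q\Big)\delta\Big(1+\frac2\lambda\Big)\big(2\lambda+2\log_q\lambda+O(1)\big).
$$
The right-hand side equals $2(1-1/q)\delta(\lambda+\log_q\lambda)+O(\delta)$.
\end{proof}

\begin{corollary}\label{cor-GV}
For every $q$ there is a constant $C$ such that the following statements hold.
\begin{itemize}
\item If $0<\delta\leq1/C$, then $\alpha_q(\delta)<1-H_q(\delta)$.
\item If $C\sqrt n\leq d\leq n/C$, then every AG subfield subcode of length $n$ and designed distance $d$ has smaller dimension than the GV bound guarantees for minimum distance $d$.
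\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{thm-asymp},
$$
1-H_q(\delta)-\alpha_q(\delta)=\Big(1-\frac2q\Big)\delta\log_q\frac1\delta+2\Big(1-\frac1q\Big)\delta\log_q\log_q\frac1\delta+O(\delta),
$$
which is positive for small $\delta$.

For the second statement, put $\lambda=\log_q(n/d)$. The GV bound provides a linear code of minimum distance at least $d$ and redundancy at most
$$
1+\log_q\sum_{i=0}^{d-2}\binom{n-1}{i}(q-1)^i\leq d\lambda+O(d).
$$
Since $1-1/q\geq1/2$, Theorem \ref{thm-main} gives
$$
n-k\geq d\lambda+d\,\big(\min\{\log_q(d/\sqrt n),\ \log_q\lambda\}-O(1)\big).
$$
The minimum is at least $\log_q\log_qC$, so the statement holds for large $C$.
\end{proof}

\begin{example}
Let $q=2$. Then
$$
1-\alpha_2(\delta)=H_2(\delta)+\delta\log_2\log_2(1/\delta)+O(\delta).
$$
The leading terms agree, and the gap to the GV bound lies in the second term.
\end{example}

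Our method does not cover large $\delta$, which leaves the following question.

\begin{problem}
Does $\alpha_2(\delta)<1-H_2(\delta)$ hold for every $\delta$ with $0<\delta<1/2$?
\end{problem}

\section{Concluding remarks}

Three results were obtained.
\begin{itemize}
\item A lower bound on the redundancy of every AG subfield subcode with designed distance between $\sqrt n$ and $n/q$ (Theorem \ref{thm-main}).
\item The value of $\alpha_q(\delta)$ up to $O(\delta)$, which shows that the Katsman--Tsfasman bound is optimal to this order (Theorem \ref{thm-asymp}).
\item A proof that the designed parameters of these codes stay below the GV bound at high rates, over every finite field (Corollary \ref{cor-GV}).
\end{itemize}

Consequently, a proof that a family of AG subfield subcodes reaches the GV bound at high rates has to use a better estimate of the minimum distance than Goppa's bound. We did not try to optimise the constants, and the coefficient of $\delta$ in Theorem \ref{thm-asymp} remains undetermined.

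\end{document}
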